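# Exact Static Solutions and Two New Integrable Cases of a Generalized Discrete φ⁴ Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khare, Dmitriev and Saxena obtained Jacobi elliptic static solutions of a five-parameter discrete φ⁴ model in seven cases. All seven lack both the on-site cube and the cubes of the neighboring fields. We remove the first restriction by constructing elliptic, kink and pulse solutions for a three-parameter family of lattices that contain the on-site cube. We prove that the second restriction is necessary unless the solution is commensurate with the lattice. We also find two new discretizations with integrable static problems and give their two-point maps. One of them is shown to be the only model with a nonsingular cubic form that can carry a two-parameter family of incommensurate elliptic solutions. Finally, we prove the conjectured non-integrability of the static Speight–Ward model for every spacing with $0<\lambda h^2<4$.

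## I. Introduction and Setup

Domain walls, dislocations and other coherent structures are usually pinned by the lattice on which they live. Translationally invariant (TI) discretizations avoid this Peierls–Nabarro pinning, because their static solutions contain an arbitrary shift $x_0$ [1–7]. Such lattices have since been used to study fast kinks, kink collisions and phonon scattering [8, 9]. A review is given in [10].

We consider the general model of Khare, Dmitriev and Saxena [1], written as

$$h^2\ddot\phi_n=F(\phi_{n-1},\phi_n,\phi_{n+1}),\qquad F=L-Q,\qquad L(x,y,z)=x+z-cy,\tag{1}$$

$$Q=b_1y^3+b_2y^2(x+z)+b_3y(x^2+z^2)+b_4xyz+b_5xz(x+z)+b_6(x^3+z^3).\tag{2}$$

In terms of their parameters,

$$\Lambda=\lambda h^2\neq0,\qquad c=2-\Lambda,\qquad b_{1,4}=h^2A_{1,4},\qquad b_{2,3,5,6}=\tfrac12h^2A_{2,3,5,6}.\tag{3}$$

The constraint $\sum A_k=\lambda$ reads $Q(1,1,1)=\Lambda$. For bounded $A_k$ the continuum limit is $\phi_{tt}=\phi_{xx}+\lambda\phi(1-\phi^2)$. By a *lattice* we mean fixed values of $h$ and of all the $A_k$.

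With $M=(x+z)/y$, $Y=y^2$, $P=xz$ and $p=b_4-2b_3$, the static equation $F=0$ becomes

$$M-c=Y(b_1+b_2M+b_3M^2+b_6M^3)+P\,[\,p+(b_5-3b_6)M\,].\tag{4}$$

A model is called TI I in [1] if its static solutions contain an integration constant as well as the shift. We keep the labels of that paper for the following known models.

*Model 2.* Here $A_1=A_3/2=A_4$ and $A_5=A_6$. The static problem has a quartic first integral [4–6].

*Cases (i) to (iii).* Only $A_2$ and $A_4$ may be nonzero. These have a biquadratic two-point map and Jacobi elliptic function (JEF) solutions [1, 6, 7].

*Cases (iv) to (vii).* Here $A_1=A_6=0$ and $A_3A_5\ne0$. Their JEF solutions are the main result of [1]. Whether they have a two-point map with an integration constant is the first open problem listed there.

*Model 7.* This is the Speight–Ward model [2]. Numerical evidence that it is not TI I was given in [1], and a proof is the fourth open problem listed there.

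To our knowledge, Model 2 and cases (i) to (iii) are the only discretizations of the form (1) for which a general two-point map has been found. We add two more.

*Model 11.* For $\Lambda\ne2$ and any $\sigma\neq0,\Lambda^{-2}$,

$$A_1=A_6=0,\quad A_3=2\lambda\sigma,\quad A_2=A_5=-2c\lambda\sigma,\quad A_4=\lambda[1+(4c-2)\sigma].\tag{5}$$

*Model 12.* For $\Lambda\neq1,2,3$,

$$A_1=-\lambda\frac{c+1}{2c},\quad A_2=\lambda\frac{c+1}{c},\quad A_4=\lambda\frac{c-1}{2c},\quad A_3=A_5=A_6=0.\tag{6}$$

Its static equation is

$$x+z-cy=b\left[(c+1)y^2(x+z-y)+(c-1)xyz\right],\qquad b=\frac{\Lambda}{2c}.\tag{7}$$

Both models satisfy the constraint exactly and have the φ⁴ continuum limit. Their coefficients depend on $h$, as in the third family of Barashenkov, Oxtoby and Pelinovsky [5]. Model 12 lies outside the seven cases. It also lies outside all three families of [5], in each of which $A_3=A_6=0$ forces $A_1=0$.

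Several of our tools have precedents. Biquadratic maps are those of Quispel, Roberts and Thompson [11], and families of them that depend nonlinearly on the integration constant were studied by Iatrou and Roberts [12]. Other maps with biquartic integrals appear in [13]. Khare and Saxena [14] used sums of two shifted JEFs in continuum equations. Deducing non-integrability from the finiteness of periodic points is a strategy used by Cima, Gasull and Mañosa [15].

Section II derives the exact solutions and Sec. III the two-point maps. Section IV proves restrictions that hold for arbitrary elliptic functions. Section V treats the Goldstone mode and stability of the new kink, Sec. VI the Speight–Ward model, and Sec. VII the remaining problems.

## II. Translationally Invariant JEF and Hyperbolic Static Solutions

### A. The basic solutions at fixed model parameters

Consider the curve

$$u^2+v^2-\mu u^2v^2-\zeta uv-\nu=0,\qquad \mu\zeta\ne0,\qquad \kappa\equiv\frac{1-\mu\nu}{\zeta}.\tag{8}$$

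We call $u_n$ an *orbit* of the curve if $u_{n\pm1}$ are the two roots of (8) at $v=u_n$. The sum and product of the roots give

$$R\equiv\frac{u_{n-1}+u_{n+1}}{u_n}=\frac{\zeta}{1-\mu u_n^2},\qquad \mu u_n^2=1-\frac{\zeta}{R},\qquad \mu u_{n-1}u_{n+1}=\kappa R-1.\tag{9}$$

Let $\theta_n=h\beta(n+x_0)$ and $0<m\le1$, with $h\beta$ not a multiple of the quarter period. By the addition theorems, the following sequences are orbits for every $x_0$. A JEF written without an argument is evaluated at $(h\beta,m)$.

| $u_n$ | $\mu A^2$ | $\zeta$ | $\nu/A^2$ |
|---|---|---|---|
| $A\,\mathrm{sn}(\theta_n,m)$ | $m\,\mathrm{sn}^2$ | $2\,\mathrm{cn}\,\mathrm{dn}$ | $\mathrm{sn}^2$ |
| $A\,\mathrm{cn}(\theta_n,m)$ | $-m\,\mathrm{sn}^2/\mathrm{dn}^2$ | $2\,\mathrm{cn}/\mathrm{dn}^2$ | $(1-m)\,\mathrm{sn}^2/\mathrm{dn}^2$ |
| $A\,\mathrm{dn}(\theta_n,m)$ | $-\mathrm{sn}^2/\mathrm{cn}^2$ | $2\,\mathrm{dn}/\mathrm{cn}^2$ | $-(1-m)\,\mathrm{sn}^2/\mathrm{cn}^2$ |

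Staggering by $(-1)^n$ reverses the sign of $\zeta$. Conversely, the orbits of a generic curve (8) are JEFs with possibly complex parameters [11, 12]. We say that a lattice *admits* the curve if a continuum of its orbits solves $F=0$.

**Theorem 1.** *A lattice with $(A_3,A_5)\ne(0,0)$ admits at most one curve (8), unless it is Model 11 or $L$ divides $Q$. Model 11 admits a one-parameter family of curves.*

*Proof.* Insert (9) into (4) with $M=R$. The coefficients of $M^{-1}$ and $M^3$ give $b_1=b_6=0$. The other three give

$$b_3+\kappa b_5=0,\qquad \mu+b_3\zeta=b_2-b_5+\kappa p,\qquad c\mu-b_2\zeta=p.\tag{10}$$

Hence $b_5\neq0$, and the lattice fixes $\kappa=-b_3/b_5$. The last two equations are then linear in $\mu$ and $\zeta$. If $b_2+cb_3\neq0$ they have a unique solution, and $\kappa$ then determines $\nu$.

If $b_2=-cb_3$, they are compatible only when

$$(c\kappa-1)(p+cb_5)=0.$$

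The choice $p=-cb_5$ gives $F=L\,[1-b_3y(x+z)-b_5xz]$. Otherwise $\kappa=1/c$ and $b_2=b_5=-cb_3$, which is Model 11. In that case (10) imposes only two conditions on $(\mu,\zeta,\nu)$:

$$\kappa=1/c,\qquad c\mu\,(1-c\Lambda\sigma\nu)=\Lambda(1-\Lambda^2\sigma).\qquad\blacksquare\tag{11}$$

Equations (10) correspond to the three relations found in [1], where cases (iv) to (vii) were classed as TI I because their solutions contain $m$. The curve, however, fixes the modulus through its branch points. Changing $m$ therefore changes the lattice, apart from the two exceptions in Theorem 1. The factorized exception requires $2b_3+b_5=1$, so its coefficients $A_k$ diverge as $h\to0$.

### B. Solutions with $A_1$ nonzero

We now show that the restriction $A_1=0$ disappears for the sum of two JEFs displaced by one site. Put

$$e=1-\kappa,\qquad f=1+\kappa,\qquad G=4f+\zeta,\qquad r=p+b_5,\qquad r'=eb_5/f^2 .$$

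**Theorem 2.** *Let $\kappa\neq\pm1$. The sequence $\phi_n=u_n+u_{n+1}$ solves $F=0$ for all orbits of (8) if and only if*

$$\begin{gathered}b_6=0,\qquad b_1+b_2+b_3=0,\\ e(b_2+2b_3)=fr,\qquad e^2b_3=(fe^2-\zeta\kappa)\,r',\\ \mu(c-1)=G(r+\kappa r'),\qquad \mu e=G\,[\kappa r+(\zeta\kappa-ef)\,r'].\end{gathered}\tag{12}$$

*Proof.* Write $u=u_n$, $v=u_{n+1}$, $y=u+v$ and $\xi=\kappa-\mu uv$. The variable $\xi$ is not constant on the curve, and (8) gives

$$(1-\mu u^2)(1-\mu v^2)=\zeta\xi,\qquad \mu y^2=(f-\xi)^2-\zeta\xi,\qquad \mu(v-u)^2=(e+\xi)^2-\zeta\xi.$$

Adding and subtracting the formulas for $u_{n-1}+v$ and $u+u_{n+2}$ supplied by (9), we get

$$x+z=y\,\frac{e+\xi}{\xi},\qquad z-x=(v-u)\,\frac{f+\xi}{\xi}.$$

Since $4P=(x+z)^2-(z-x)^2$, it follows that

$$M=1+\frac e\xi,\qquad \mu Y=\xi^2-(2f+\zeta)\xi+f^2,\qquad \mu P=-f\xi+\zeta\kappa-2ef+\frac{\zeta\kappa-fe^2}{\xi}.\tag{13}$$

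Equation (4) is now an identity between Laurent polynomials in $\xi$. The coefficients of $\xi^{-3},\xi^2,\xi,\xi^{-2},1,\xi^{-1}$, taken in this order, give the six equations (12). In the last two we use the preceding ones, together with $e+f=2$ and $f^2-e^2=4\kappa$. ∎

One may choose $m$, $h\beta$ and the ratio $r'/r$ freely. Equations (12) and the constraint then generically determine the lattice and $A^2$. Conversely, for generic $r$ and $r'$ the second line of (12) recovers $\kappa$ and $\zeta$ from the lattice. We thus have a three-parameter family of lattices, counting $h$, in which $b_1=b_3-fr/e$ is generically nonzero.

The choice $r'=0$ is special. It gives $b_3=b_5=0$, $\kappa=1/c$ and $b_2=-b_1=b_4(c+1)/(c-1)$, which is Model 12. Only two conditions on the curve remain:

$$\kappa=1/c,\qquad \mu=bG.\tag{14}$$

The modulus is therefore free in Model 12 as well.

### C. Explicit solutions of Models 11 and 12

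For the sn row of the table, $\kappa=1/c$ reads

$$\mathrm{sn}(2h\beta,m)=(2-\Lambda)\,\mathrm{sn}(h\beta,m).\tag{15}$$

If $0<\Lambda<1$, the intermediate value theorem gives a root $h\beta$ below the quarter period for every $0<m\le1$. By (11), Model 11 then has the solution

$$\phi_n=A\,\mathrm{sn}(\theta_n,m),\qquad A^2=\frac{c\,m\,\mathrm{sn}^2}{\Lambda\,[1-\sigma(\Lambda^2-c^2m\,\mathrm{sn}^4)]},\tag{16}$$

which is real for small $h$. By (14), Model 12 has the real solution

$$\phi_n=A\,[\mathrm{sn}(\theta_n,m)+\mathrm{sn}(\theta_{n+1},m)],\qquad A^2=\frac{c^2m\,\mathrm{sn}^2}{\Lambda\,(2c+2+c\,\mathrm{cn}\,\mathrm{dn})}.\tag{17}$$

The cn, dn and staggered solutions follow from (11) and (14) in the same way.

At $m=1$, Eq. (16) is the known tanh kink [1, 5], while (17) gives the new kink

$$\phi_n=\tfrac12(\tanh\theta_n+\tanh\theta_{n+1}),\qquad \tanh^2(h\beta)=\frac{\Lambda}{2-\Lambda},\qquad 0<\Lambda<1.\tag{18}$$

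For example, $\Lambda=2/5$ and $x_0=0$ give $(\dots,-\frac14,\frac14,\frac{13}{20},\frac{121}{140},\dots)$, which can be checked directly in (7).

For $\Lambda<0$, the cn and dn solutions of Model 12 tend to the pulse

$$\phi_n=\frac{c}{\sqrt{2(c+2)}}\,(\mathrm{sech}\,\theta_n+\mathrm{sech}\,\theta_{n+1}),\qquad 2\cosh(h\beta)=c.\tag{19}$$

## III. Two-Point Maps

### A. Model 11

Eliminating $\mu$ and $\zeta$ from (8) and (11), and writing $C=\nu$, we obtain

$$c\,(1-c\Lambda\sigma C)\,(x^2+y^2-cxy-C)=\Lambda(1-\Lambda^2\sigma)\,xy\,(xy-cC),\tag{20}$$

where $(x,y)=(\phi_n,\phi_{n+1})$. The integration constant $C$ is arbitrary, and this single map generates the sn, cn and dn solutions.

Near the origin, (20) can be solved for an analytic function $C=x^2+y^2-cxy+\dots$. The orbit through a small pair $(x,y)$ continues with the unique small root $z$ of $F=0$. Hence this function is a first integral.

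Together with Theorem 1, this answers the first open problem of [1] for maps of the form (8). Among the non-factorized lattices of cases (iv) to (vii), such a map with an integration constant exists exactly for Model 11.

### B. Model 12

Equation (7) is linear in $z$, so two initial values determine the solution.

**Theorem 3.** *The generic static solution of Model 12 is $u_n+u_{n+1}$, where $u_n$ is an orbit of a curve satisfying (14). The static problem has the first integral*

$$I(x,y)=\frac{\left[c+2-b(c+1)(x^2+y^2)+2bxy\right]^2}{(1-cbxy)\,[1+by(x-y)]\,[1+bx(y-x)]}.\tag{21}$$

*Proof.* Let $u,v,w$ be consecutive terms of such an orbit. Put $x=u+v$, $y=v+w$ and $R=(u+w)/v$. Then

$$(x-y)^2=R^2v^2-4uw,\qquad xy=(1+R)v^2+uw,\tag{22}$$

and (9) turns these into

$$\mu(x-y)^2=(R+2)^2-GR,\qquad \mu xyR=f(R+2)^2-G(R+1).\tag{23}$$

With $\mu=bG$, they read

$$\frac{(R+2)^2}{G}=R+b(x-y)^2=\frac{R+1+bxyR}{f}.$$

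The second equality is linear in $R$. Solving it with $f=1+1/c$ and substituting into the first gives

$$R=\frac{c-(c+1)b(x-y)^2}{1-cbxy},\qquad cG=I(x,y).\tag{24}$$

Thus $I$ equals the constant $cG$ along the solution.

Conversely, take a generic pair $(x,y)$ and define $R$ and $G$ by (24). Put

$$\mu=bG,\quad \zeta=G-4f,\quad \nu=\frac{1-\zeta/c}{\mu},\quad v=\frac{x+y}{R+2},\quad u=x-v,\quad w=y-v.$$

Then $u+w=Rv$, and both (22) and (23) hold. As a linear system for $v^2$ and $uw$, Eq. (22) has determinant $(R+2)^2\neq0$, so (23) implies (9). Hence $u,v,w$ extend to an orbit. By Theorem 2, this orbit yields the solution with initial values $(x,y)$. ∎

The level curves of (21) are quartic in each variable, unlike those of cases (i) to (iii).

## IV. Restrictions on General Elliptic Solutions

The results of this section do not rely on a JEF ansatz. We consider solutions $\phi_n=\Phi(t+n\tau)$ with arbitrary $t$. An elliptic solution is *incommensurate* if no nonzero integer multiple of $\tau$ is a period of $\Phi$.

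### A. The coefficient $A_6$

**Theorem 4.** *A lattice with a nonconstant incommensurate elliptic solution has $A_6=0$. The same holds if $\tau\ne0$ is real and $\Phi$ is a nonconstant rational function of $e^t$ that is bounded on the real axis.*

*Proof.* In both cases $\Phi$ has a pole, and the progression of step $\tau$ through that pole contains only finitely many poles. Take $z$ at the first of them, so that $x$ and $y$ are regular. If $b_6\neq0$, the term $b_6z^3$ has a pole of higher order than every other term of $F$. This contradicts $F=0$. ∎

### B. Uniqueness of Model 11

An *elliptic family* is a solution $\Phi(t,s)$ of one lattice that is meromorphic for $t\in\mathbb C$ and $s$ in a disc. We require that:

- $\Phi$ is elliptic in $t$, with periods and $\tau$ holomorphic in $s$;
- the solution is incommensurate for all but countably many $s$;
- the Jacobian of $(t,s)\mapsto(\phi_0,\phi_1)$ is not identically zero.

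**Theorem 5.** *If the projective cubic $Q=0$ is nonsingular and the lattice has an elliptic family, then the lattice is Model 11.*

Nonsingularity is the generic situation, also among forms with $b_6=0$.

*Proof.* Theorem 4 gives $b_6=0$. Nonsingularity at $(0:0:1)$ then gives $(b_3,b_5)\ne(0,0)$, so $F$ is quadratic in $z$. Also $Q$ is irreducible.

*Step 1: a two-form.* On the cubic surface $S=\{F=0\}$ consider

$$\Omega=\frac{dx\wedge dy}{F_z}=\frac{dy\wedge dz}{F_x}.$$

The projective closure of $S$ is smooth along its curve at infinity $Q=0$, where $\Omega$ has a simple pole.

At a singular point of $S$ we have $\nabla Q=\nabla L$, and Euler's identity gives $L=Q=0$. There are finitely many such points. They occur in pairs $\pm(x,y,z)$, so $S$ is not a cone. A cubic surface with isolated singularities that is not a cone has only rational double points [16]. Hence $\Omega$ is holomorphic on a resolution of $S$.

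*Step 2: its pullback does not depend on $t$.* Under $(t,s)\mapsto(\phi_{-1},\phi_0,\phi_1)$, the form $\Omega$ pulls back to $J(t,s)\,dt\wedge ds$, with $J$ elliptic in $t$. Suppose $J$ has a pole along a curve other than $s=\text{const}$. By Step 1 this curve is sent to infinity, either to one point or onto an arc of $Q=0$.

In the first case, take local coordinates centered at that point in which $\Omega$ is a holomorphic multiple of $(dw/w)\wedge dv$. Both $w$ and $v$ vanish along the curve, so the pullback is holomorphic. This is a contradiction.

In the second case, $\phi_{-1},\phi_0,\phi_1$ have poles of a common order $k$, and $\phi_1/\phi_0$ varies along the curve. Consider the quadratic equation for $\phi_2$. Its leading coefficient $-(b_5\phi_0+b_3\phi_1)$ has a pole of order exactly $k$, and the other two have orders at most $2k$ and $3k$. So $\phi_2$ has order at most $k$, and $(\phi_0:\phi_1:\phi_2)$ again traces an arc at infinity. By induction every $\phi_n$ with $n\ge0$ has a pole there, which contradicts incommensurability.

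Thus $J$ has no poles for generic $s$. By Liouville's theorem it is independent of $t$.

*Step 3: a symmetric discriminant.* Comparing $J(t,s)$ with $J(t+\tau,s)$ gives

$$F_x(\phi_{-1},\phi_0,\phi_1)=F_z(\phi_0,\phi_1,\phi_2).$$

On $S$ we have $F_z^2=\Delta(x,y)$ and $F_x^2=\Delta(z,y)$, where

$$\Delta(x,y)=(1-b_5x^2-b_4xy-b_2y^2)^2+4(b_5x+b_3y)(x-cy-b_1y^3-b_2xy^2-b_3x^2y).$$

The pairs $(\phi_0,\phi_1)$ fill an open set, so $\Delta$ is a symmetric polynomial. This means

$$b_2+b_5=-2cb_3,\qquad b_2^2-b_5^2=4b_1b_3,\qquad (b_2-b_5)\,p=2b_1b_5.\tag{25}$$

If $b_3=0$, these give $Q=(y^2-xz)[b_1y+b_2(x+z)]$, which is reducible. So $b_3\ne0$, and (25) yields

$$2b_1=-c(b_2-b_5),\qquad (b_2-b_5)(p+cb_5)=0.$$

If $b_2\neq b_5$, then $p+cb_5=0$ and $b_1+cb_2+c^2b_3=0$. The right side of (4) then vanishes at $M=c$, so $L$ divides $Q$, which is impossible. Hence $b_1=0$ and $b_2=b_5=-cb_3$. Irreducibility excludes $c=0$ and $\sigma=\Lambda^{-2}$, so the lattice is Model 11. ∎

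## V. Goldstone Mode and Stability of the New Kink

We show that the kink (18), with $\beta>0$, is spectrally stable for every $x_0$ and every $0<\Lambda<1$. Linearizing (1) gives $h^2\ddot\varepsilon=K\varepsilon$, where $K$ is tridiagonal with

$$K_{n,n\pm1}=1-b(c+1)\phi_n^2-b(c-1)\phi_n\phi_{n\mp1}>1-2bc=1-\Lambda>0.$$

As shown in [1] for any TI solution, $g_n=\partial\phi_n/\partial x_0$ is a zero mode. Here $g_n>0$.

Define positive weights by $\rho_{n+1}K_{n+1,n}=\rho_nK_{n,n+1}$. They are bounded above and away from zero, because $\rho_{n+1}/\rho_n\to1$ exponentially at both ends. The operator $K$ is self-adjoint with these weights, and $Kg=0$ gives

$$\sum_n\rho_n\varepsilon_n(K\varepsilon)_n=-\sum_n\rho_nK_{n,n+1}\,g_ng_{n+1}\left(\frac{\varepsilon_{n+1}}{g_{n+1}}-\frac{\varepsilon_n}{g_n}\right)^2\le0.$$

All squared frequencies are therefore real and nonnegative.

## VI. Non-Integrability of the Speight–Ward Model 7

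For this model

$$Q=\frac{\Lambda}{18}\,q,\qquad q=(x+y)^3+(y+z)^3+2y^3.\tag{26}$$

### A. Antiperiodic solutions are pinned

**Theorem 6.** *For every $\Lambda\ne0$ and $N\ge1$, Model 7 has only finitely many static solutions with $\phi_{n+N}=-\phi_n$.*

*Proof.* These solutions satisfy $N$ cubic equations in $N$ unknowns. If there were infinitely many, the complex solution set would have a point at infinity. This would be a nonzero antiperiodic solution of $q(\phi_{n-1},\phi_n,\phi_{n+1})=0$.

The resultant of $N$ forms in $N$ variables is an integer polynomial in their coefficients. Over any algebraically closed field, it vanishes exactly when the forms have a common nontrivial zero [17]. It therefore suffices to exclude a nonzero solution in characteristic 3.

In that characteristic $q=(x+y+z)^3$. Hence $\phi_{n-1}+\phi_n+\phi_{n+1}=0$, and so $\phi_{n+3}=\phi_n$. Then $\phi_n=\phi_{n+3N}=-\phi_n$, which gives $\phi_n=0$. ∎

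### B. Absence of a first integral

Near the origin, $F=0$ defines an odd analytic map $T:(x,y)\mapsto(y,z)$. It preserves the area form $[1-\frac\Lambda6(x+y)^2]\,dx\wedge dy$.

By a *general two-point map* we mean a nonzero polynomial $W(x,y;C)$, with no factor depending on $C$ alone, that has the following property. For each $k$, every sufficiently small trajectory of $T$ satisfies $W(\phi_n,\phi_{n+1};C)=0$ for $0\le n\le k$ with a single value of $C$. Equation (20) and the level sets of (21) are examples for Models 11 and 12.

**Theorem 7.** *For every $0<\Lambda<4$, Model 7 has no nonconstant first integral that is meromorphic near the origin. It has no general two-point map.*

*Proof. Step 1: twist.* Put $c=2\cos\vartheta$ with $0<\vartheta<\pi$, and $\eta=y-e^{-i\vartheta}x$. Then $T\eta=e^{i\vartheta}\eta+Q$. To leading order,

$$(x,y,z)=(e^{-i\vartheta},1,e^{i\vartheta})\,w+\text{c.c.},\qquad w=\frac{e^{i\vartheta}\eta}{2i\sin\vartheta}.$$

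The coefficient of $w^2\bar w$ in $q$ is $3[(2+c)^2+2]$. At $c=0$ this equals $18$, while the coefficient of $\bar w^3$ equals $-2$.

A near-identity cubic change of variable removes the nonresonant cubic terms and leaves

$$T\eta=e^{i\vartheta}\left[\eta+ia|\eta|^2\eta+ia'\bar\eta^3+O(|\eta|^5)\right],\qquad a=-\frac{\Lambda[(2+c)^2+2]}{48\sin^3\vartheta}<0.$$

Here $a'=0$ unless $c=0$, in which case $|a'|=|a|/9$. Write $\eta=\varrho e^{i\psi}$. In one step of $T$,

$$\delta\varrho=O(\varrho^3),\qquad k_1\varrho^2\le\vartheta-\delta\psi\le k_2\varrho^2,\tag{27}$$

with positive constants $k_1,k_2$.

The function $H=a|\eta|^4+\mathrm{Re}(a'\bar\eta^4)$ is comparable to $-\varrho^4$. The cubic terms above equal $\frac i2\partial H/\partial\bar\eta$, so $H\circ T-H=O(\varrho^8)$. Fix any $B>0$. For small $\epsilon$, a trajectory starting at radius $O(\epsilon)$ therefore keeps its radius for $B\epsilon^{-2}$ steps, up to a factor independent of $B$.

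*Step 2: small antiperiodic solutions exist.* Take the segment $\phi_0=0$, $0<\phi_1\le\epsilon$, and let $k=\lfloor B\epsilon^{-2}\rfloor$. For $B$ large, (27) shows that its image under $T^k$ winds more than once around the origin. The image therefore meets the diagonal, giving a nonzero trajectory with $\phi_0=0$ and $\phi_k=\phi_{k+1}$.

By the symmetries of $F$, this trajectory extends to a solution with $\phi_{-n}=-\phi_n$ and $\phi_{2k+1-n}=\phi_n$. That solution is antiperiodic with $N=2k+1$, and all its values are $O(\epsilon)$.

*Step 3: no meromorphic integral.* Suppose $U$ is a nonconstant meromorphic first integral, which we may take to be real. At least one of $U(x,y)+U(-x,-y)$ and $U(x,y)\,U(-x,-y)$ is nonconstant, so we may also assume that $U$ is even.

Write $U=U_1/U_2$ with coprime analytic germs. The set $\Sigma=\{U_2\,dU_1-U_1\,dU_2=0\}$ is a proper real analytic subset, invariant under $T$. Apart from the origin, it locally consists of finitely many arcs ending at the origin. On each arc $\psi$ is a Puiseux series in $\varrho$, so $\varrho\,d\psi/d\varrho\to0$.

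If there were such an arc, some power $T^j$ would map it to itself. Since $T^j$ changes $\varrho$ by $O(\varrho^3)$, it would change $\psi$ by $o(\varrho^2)$ modulo $2\pi$. This contradicts (27).

Thus at every small nonzero point, $U$ or $1/U$ is analytic with nonzero differential. Its Hamiltonian flow for the invariant area form commutes with $T$ and with $(x,y)\mapsto(-x,-y)$. This flow moves the solution of Step 2 through a continuum of antiperiodic solutions with the same $N$, contradicting Theorem 6.

*Step 4: no two-point map.* Suppose $W$ is a general two-point map. Regard $W\circ T^n$, $0\le n\le k$, as polynomials in $C$ over the field of meromorphic germs. They have a common root at every small point, so their monic greatest common divisor has positive degree.

As $k$ grows, this divisor stabilizes at a polynomial $D$. Then $D$ divides $D\circ T$ and has the same degree, so $D\circ T=D$. By Step 3 its coefficients are constant. Hence $W$ has a factor depending on $C$ alone, a contradiction. ∎

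This settles the fourth open problem of [1] throughout the range in which the linearized static waves about $\phi=0$ are oscillatory. The range includes the resonant spacings, all sufficiently small $h$ for $\lambda=1$, and the value $h=1.3$ examined numerically in [1].

## VII. Discussion and Conclusions

The seven cases of [1] do not exhaust the elliptic solutions of Eq. (1). The condition $A_1=0$ comes from the single-JEF ansatz, whereas $A_6=0$ holds for every incommensurate elliptic solution.

Two new discretizations have a modulus that varies freely on a fixed lattice. Model 11 is the only non-factorized member of cases (iv) to (vii) whose basic JEF solutions have this property. Model 12 contains the on-site cube and has a biquartic first integral, an elliptic general solution and a spectrally stable TI kink. The Speight–Ward model has a TI kink but, for $0<\Lambda<4$, no general two-point map.

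The following questions remain open.

1. Theorem 5 does not cover singular cubic forms, which include Model 12 and cases (i) to (iii). Do they contain further discretizations with elliptic families?
2. Our classification concerns elliptic solutions. Does Eq. (1) contain other integrable discretizations whose general solution is not elliptic?
3. Does the time-dependent Model 11 or Model 12 have a conserved quantity?
4. Theorem 6 holds for all $\Lambda\neq0$. Can it be used to exclude a polynomial two-point map for Model 7 when $\Lambda<0$ or $\Lambda\ge4$?
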